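\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}

\def\bC{{\mathbb C}}
\def\bN{{\mathbb N}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\ep{\varepsilon}
\def\pd{\partial}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\para}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title{Limit of Weierstrass divisors on projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\it The purpose of this article is to extend the theorems of Olsen and of Mumford and Neeman on Weierstrass points to general linear systems on a polarized manifold $(X,L)$ of any dimension. The Weierstrass divisors of order $k$ of such systems in $|nL|$ become dense and equidistributed when $k/n$ tends to a positive number below the Seshadri constant. Over a number field, equidistribution holds up to the Seshadri constant itself. If this constant is maximal, the limit is a current depending only on $(X,L)$, which takes the place of the Bergman measure of a curve.}
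\end{abstract}

\maketitle

\sect{1. Introduction}

\para{1.1} A Weierstrass point of a linear system is a point at which some member has a larger multiplicity than a count of conditions predicts. For the powers of an ample line bundle on a compact Riemann surface of positive genus, Olsen \cite{olsen} proved that these points are dense. Mumford \cite{mumford} and Neeman \cite{neeman} proved that they are equidistributed for the Bergman measure, and Amini \cite{amini} obtained the counterpart over non-Archimedean fields of residue characteristic zero.

Weierstrass points and Wronskians on varieties of higher dimension were studied by Ogawa \cite{ogawa}, Iitaka \cite{iitaka}, and Laksov and Thorup \cite{lt}. One is led to ask whether density and equidistribution persist. To our knowledge neither has been established in dimension greater than one. The classical proofs describe the Weierstrass points by means of the theta divisor, for which there is no substitute. The theory of random sections, begun in this setting by Shiffman and Zelditch \cite{sz}, concerns jets of bounded order, while here the order grows with the power of the line bundle. In this article we prove both statements in every dimension for general linear systems.

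\para{1.2} Let $X$ be a connected complex projective manifold of dimension $d$ and $L$ an ample line bundle. Put $H_n=H^0(X,nL)$ and $N_n=\dim H_n$. We impose multiplicity $k$ at $r\geqslant1$ points at once, the classical case being $r=1$. The number of conditions is
$$\rho_k=r\binom{k+d-1}{d}.$$
A subspace $V\subset H_n$ of dimension $\rho_k$ has a Wronskian $W_V$ on $X^r$. It vanishes at a tuple of distinct points exactly when a non-zero element of $V$ has multiplicity at least $k$ at each of them. If $W_V\not\equiv0$, its divisor is the {\it Weierstrass divisor} of $V$, and we write $T^W_V$ for the current of integration over it.

Let $\ep>0$ be the Seshadri constant of $L$ at $r$ very general points. All the Wronskians vanish identically when $k>\ep n+1$. We call $k$ {\it admissible} for $n$ if
$$1\leqslant k\leqslant \ep(n-a),$$
where $a$ is a constant fixed in {\bf 2.2}. Thus for each $n$ only boundedly many of the possible orders are not admissible.

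Fix a smooth Hermitian metric $h$ on $L$ and a smooth volume form $dv$ on $X$ of total mass one. They give an $L^2$ product on $H_n$. Let $w_{n,k}$ be the sum of the squared moduli of the Wronskians of all $\rho_k$-element subsets of an orthonormal basis. For $k=r=1$ this is the Bergman kernel on the diagonal. We call $T^B_{n,k}=dd^c\log w_{n,k}$ the {\it Bergman current of order $k$}.

In {\bf 4.1} we construct sets $\cN_e\subset\bC^e$ of Lebesgue measure zero, with $\cN_0=\emptyset$. We say that $(X,L)$ is {\it arithmetically general} if it can be defined over a finite extension of $\bQ(\tau_1,\dots,\tau_e)$ for some $e\geqslant0$ and $\tau\in\bC^e-\cN_e$. Every pair defined over a number field has this property, and so does almost every hypersurface of a given degree.

\begin{theo}\label{bergman}
Let $0<t\leqslant\ep$. If $t=\ep$, assume that $(X,L)$ is arithmetically general.\\
(a) There is a closed positive $(1,1)$-current $T_t$ on $X^r$ such that
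$$n^{-d-1}\,T^B_{n,k_n}\rightarrow T_t$$
for every admissible sequence $k_n$ with $k_n/n\to t$. It is independent of $dv$, depends continuously on $t$, and its class is
$$\frac{t^d}{d!}\sum_{i=1}^r{\rm pr}_i^*\,c_1\Big(L+\frac{t}{d+1}K_X\Big).$$
(b) If $t<\ep$, the support of $T_t$ is all of $X^r$.
\end{theo}

\para{1.3} The currents $T_t$ govern the distribution of the Weierstrass divisors. We give each Grassmannian of $H_n$ its unitarily invariant probability measure.

\begin{theo}\label{weierstrass}
Let $t$ and $k_n$ be as in Theorem \ref{bergman}. For almost every sequence of subspaces $V_n\subset H_n$ of dimension $\rho_{k_n}$,
$$n^{-d-1}\,T^W_{V_n}\rightarrow T_t.$$
In particular, if $t<\ep$, every non-empty open subset of $X^r$ meets the Weierstrass divisor of $V_n$ for all large $n$.
\end{theo}

\para{1.4} For $d\geqslant2$ the number $N_n$ is seldom of the form $\rho_k$, so the complete system has to be cut down before it has a Wronskian. The simplest way is to assign base points. One always has $r\ep^d\leqslant L^d$, and $\ep$ is called {\it maximal} if equality holds. This is exactly the case in which $o(N_n)$ base points are enough. Our main result concerns this case.

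\begin{theo}\label{main}
Assume that $\ep$ is maximal and $(X,L)$ is arithmetically general. Then $T=T_\ep$ depends only on $X$, $L$ and $r$.

Let $k_n$ be admissible with $k_n/n\to\ep$, and put $m_n=N_n-\rho_{k_n}$. Choose $p_1,p_2,\dots\in X$ independently with law $dv$, and let
$$V_n=\{s\in H^0(X,nL):s(p_1)=\dots=s(p_{m_n})=0\}.$$
Then almost surely $\dim V_n=\rho_{k_n}$, $W_{V_n}\not\equiv0$ and $n^{-d-1}\,T^W_{V_n}\rightarrow T$.
\end{theo}

For the largest admissible $k_n$ we have $m_n=O(n^{d-1})$, which is the order of the gaps between the numbers $\rho_k$. If $r=1$ and $X$ is a curve of positive genus, $V_n$ is the complete system of $nL-p_1-\dots-p_{m_n}$. Neeman's theorem then identifies $T$ with $(\deg L)^2$ times the Bergman measure $\sqrt{-1}\sum\omega_j\wedge\overline{\omega_j}$, where the $\omega_j$ form an orthonormal basis of holomorphic one-forms.

\para{1.5} Maximality is now known in many cases, and we obtain the following.

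\begin{coro}\label{cor}
The conclusions of Theorem \ref{main} hold in each of these situations.\\
(a) $(X,L)$ is a surface defined over a number field, $L$ generates its N\'eron--Severi group, $L^2$ is a square, and $r=1$.\\
(b) $X$ is almost any surface of degree $\delta\geqslant4$ in $\bP^3$, $L=\cO(1)$, and $r=1$. The class of $T$ is then $\frac\delta2\big(1+\frac13(\delta-4)\sqrt\delta\big)c_1(L)$.\\
(c) $(X,L)$ is any polarized manifold defined over a number field, and $r$ is sufficiently large.
\end{coro}

Parts (b) and (c) rest on the recent preprints \cite{cao}, \cite{oa1}, \cite{oa2}, which are not used in the theorems. We point out that Neeman's theorem on curves has no exceptional set. In higher dimension we do not know whether the exceptional sets, the arithmetic hypothesis at $t=\ep$, or the constant $a$ can be removed.

\para{1.6} The proof has three steps. First, $w_{n,k}$ is a product of Chebyshev constants, one for each Taylor coefficient. These are controlled by a concave function on a simplex. This is the method of Zaharjuta \cite{zah} and Witt Nystr\"om \cite{wn}, applied at a moving point. Okounkov bodies were brought into the study of Weierstrass points in \cite{amini}, and those for several points are due to Trusiani \cite{tr}. To reach orders at bounded distance from $\ep n$, we prove a lower bound at finite level by applying the Ohsawa--Takegoshi theorem $d$ times.

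Next we show that the concave function is integrable up to the top face of the simplex, by taking the norm of a Wronskian to obtain a polynomial with integer coefficients. Yuan \cite{yuan} proved integrability of Chebyshev transforms at a rational point from the product formula. We need it at a very general point. These two steps give Theorem \ref{bergman}. Finally we compare $\log|W_V|^2$ with $\log w_{n,k}$ to deduce Theorems \ref{weierstrass} and \ref{main}.

\sect{2. Preliminaries}

\para{2.1} Line bundles are written additively, and $dd^c$ is normalized so that $dd^c\log|f|^2$ is the current of integration over the divisor of $f$. The letter $C$ denotes constants independent of $n$. The mean value inequality on balls of radius $1/n$ gives
\begin{equation}\label{sup}
\sup_X|s|_h^2\leqslant Cn^{2d}\Vert s\Vert^2\qquad(s\in H_n).
\end{equation}

\para{2.2} For a tuple $x=(x_1,\dots,x_r)$ of distinct points, let $\pi:\widetilde X\to X$ be their blow-up and $E=E_1+\dots+E_r$ the exceptional divisor. For $d=1$ this means $\widetilde X=X$ and $E_i=x_i$. The constant $\ep$ is the supremum of the $t$ such that $\pi^*L-tE$ is ample for some $x$. Let $\Omega\subset X^r$ be the set of $x$ for which $\pi^*L-tE$ is ample for all $0<t<\ep$. Since ampleness is an open condition, the complement of $\Omega$ lies in a countable union of proper subvarieties and has measure zero.

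If $nL$ separates jets of order $k-1$ at $x$, then $k-1\leqslant\ep n$, which is the bound mentioned in {\bf 1.2}. See \cite{dem1} and \cite[Chapter 5]{laz} for these facts.

Choose positive integers $a_1$ and $a$ with $a_1L-K_X$ nef and $(a-a_1)\ep>d$. As $K_{\widetilde X}=\pi^*K_X+(d-1)E$,
\begin{equation}\label{ample}
a\pi^*L-K_{\widetilde X}-\tfrac12E\quad\mbox{is ample for all }x\in\Omega.
\end{equation}

\para{2.3} The Wronskian $W_V$ is the determinant of the jet map $V\otimes\cO_{X^r}\to\bigoplus_i{\rm pr}_i^*J^{k-1}(nL)$, computed in an orthonormal basis of $V$. It is a section of
\begin{equation}\label{class}
\binom{k+d-1}{d}\sum_i{\rm pr}_i^*\Big(nL+\frac{k-1}{d+1}K_X\Big).
\end{equation}

Cover $X^r$ by finitely many connected charts $U=U_1\times\dots\times U_r$, with coordinates $z$ and a frame of $L$ near each $\overline{U_i}$. After rescaling, we may assume that the closed unit polydisc about each point of $U_i$ lies in the coordinate domain, and that the frame has norm at least one there. For $x\in U$, let $D_i^\alpha s$ be the coefficient of $(z-z(x_i))^\alpha$ in the Taylor series of $s\in H_n$ at $x_i$. Cauchy's inequality gives
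\begin{equation}\label{cauchy}
|D_i^\alpha s|\leqslant\sup_X|s|_h .
\end{equation}
The $D_i^\alpha$ are elements of $H_n^*$ depending holomorphically on $x$, and
$$w_{n,k}(x)=\Big\Vert\bigwedge_{i,\ |\alpha|<k}D_i^\alpha\Big\Vert^2 .$$
Hence $\log w_{n,k}$ is plurisubharmonic or identically $-\infty$.

Write $\alpha\prec\beta$ if $(|\alpha|,\alpha_1,\dots,\alpha_d)$ is lexicographically smaller than $(|\beta|,\beta_1,\dots,\beta_d)$. Order the functionals $D_i^\alpha$ first by $|\alpha|$, then by $i$, then by $\prec$. Let $B_{n,i,\alpha}(x)$ be the squared norm of $D_i^\alpha$ on the common kernel of the preceding functionals. The Gram--Schmidt process gives
\begin{equation}\label{product}
w_{n,k}(x)=\prod_{i,\ |\alpha|<k}B_{n,i,\alpha}(x).
\end{equation}

\para{2.4} We need two facts from pluripotential theory.

\begin{prop}\label{compact}
(\cite[Theorem 3.2.12]{hor}) A sequence of plurisubharmonic functions on a domain which is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{loc}$ to a plurisubharmonic function.
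\end{prop}

\begin{prop}\label{skoda}
(\cite{tian}, \cite[Chapter 8]{gz}) Let $\omega$ be a K\"ahler form on $X$. There are $\kappa,C>0$ such that $\int_Xe^{-\kappa\psi}dv\leqslant Ce^{-\kappa\sup\psi}$ for every $\omega$-plurisubharmonic function $\psi$.
\end{prop}

\para{2.5} We use the extension theorem of Ohsawa and Takegoshi \cite{ot} in the form given by Demailly. Here $\Theta$ denotes the curvature form.

\begin{prop}\label{ot}
(\cite{dem2}) Let $Z$ be a compact K\"ahler manifold and $D$ a smooth, possibly disconnected, hypersurface with defining section $s_D$. Let $\cO(D)$ and a line bundle $P$ carry smooth metrics. Assume that for some $\ell\geqslant1$
$$|s_D|\leqslant e^{-\ell},\qquad\Theta(P)\geqslant0,\qquad\Theta(P)\geqslant\ell^{-1}\Theta(\cO(D)).$$
Then every section $f$ of $K_Z+D+P$ over $D$ extends to a section $F$ over $Z$ with
$$\int_Z\frac{|F|^2}{|s_D|^2(\log|s_D|)^2}\leqslant C_0\int_D\frac{|f|^2}{|ds_D|^2},$$
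where $C_0$ is an absolute constant.
\end{prop}

\sect{3. Convergence of the potentials at a very general point}

\para{3.1} Throughout this section we fix $x\in U\cap\Omega$, and constants may depend on $x$. Let $S_{n,i,\alpha}$ be the space of $s\in H_n$ which have multiplicity at least $|\alpha|$ at all of $x_1,\dots,x_r$ and satisfy $D_i^\beta s=0$ for $\beta\prec\alpha$. Put
$$b_{n,i,\alpha}=\max\{|D_i^\alpha s|^2:s\in S_{n,i,\alpha},\ \sup|s|_h\leqslant1\}.$$
By (\ref{cauchy}) this is at most one. Multiplying sections gives
\begin{equation}\label{super}
b_{n+n',i,\alpha+\alpha'}\geqslant b_{n,i,\alpha}\,b_{n',i,\alpha'}.
\end{equation}
For $v\in\bQ_{\geqslant0}^d$ with $|v|=v_1+\dots+v_d<\ep$, define
$$c_i(v)=c_i(x,v)=\sup\Big\{\frac1m\log b_{m,i,mv}:m\geqslant1,\ mv\in\bN^d\Big\}\leqslant0.$$
Up to sign, this is the Chebyshev transform of \cite{wn} when $r=1$. By (\ref{super}), the supremum does not change if $m$ is restricted to the multiples of a fixed integer.

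The value $c_i(v)$ is finite. For $v=0$ this follows from the ampleness of $L$. For $v\neq0$ the class $\pi^*L-|v|E$ is ample, so by Serre vanishing all sections of its large multiples extend from $E$ to $\widetilde X$. In particular we can prescribe the initial form $z^{mv}$ at $x_i$.

By (\ref{super}), $c_i$ is concave for rational convex combinations. For rational $t<\ep$ it is therefore bounded below on $\{|v|\leqslant t\}$ by the least of its values at the vertices. It follows that $c_i$ extends to a locally Lipschitz concave function on $\Delta_\ep$, where
$$\Delta_t=\{v\in\bR_{>0}^d:|v|<t\}.$$
For $0<t\leqslant\ep$ we put
$$u_t(x)=\sum_{i=1}^r\int_{\Delta_t}c_i(x,v)\,dv_1\cdots dv_d\in[-\infty,0].$$
This is finite for $t<\ep$, and it is decreasing and continuous in $t$.

The common kernel of the functionals preceding $D_i^\alpha$ lies in $S_{n,i,\alpha}$. Hence (\ref{sup}) gives
\begin{equation}\label{upper}
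\begin{aligned}
\log B_{n,i,\alpha}&\leqslant\log(Cn^{2d})&&\mbox{for all }\alpha,\\
\log B_{n,i,\alpha}&\leqslant nc_i(\alpha/n)+\log(Cn^{2d})&&\mbox{for }|\alpha|<\ep n.
\end{aligned}
\end{equation}
We now prove a matching lower bound, uniform up to the top face of $\Delta_\ep$.

\para{3.2} We first put Proposition \ref{ot} in a form suited to extracting roots of sections.

\begin{lemm}\label{extend}
Let $D$ be a smooth hypersurface in a projective manifold $Z$, let $0<\vartheta<1$ be rational, and let $A$ be a $\bQ$-line bundle with $A-K_Z-(1-\vartheta)D$ ample. Fix smooth metrics on $A$ and $\cO(D)$, and volume forms on $Z$ and $D$. There is a constant $C$ with the following property.

Let $M$ be a line bundle and $m$ a positive integer with $m\vartheta$ and $mA$ integral. Suppose that $G=m(M-A-\vartheta D)$ has a smooth semipositive metric, and let $g\neq0$ be a section of $G$. Then each $f\in H^0(D,M)$ has an extension $F\in H^0(Z,M)$ with
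$$\int_Z\frac{|F|^2}{|s_D^{m\vartheta}g|^{2/m}}\leqslant C\int_D\frac{|f|^2}{|g|^{2/m}},$$
provided the right side is finite. Components of $D$ on which $f=0$ are omitted from the right side.
\end{lemm}

\noindent{\bf Proof} The integrands do not depend on the metric of $M$. Choose it so that the induced metric of $G$ is semipositive, with local weights $\psi$. For $\eta>0$, dividing the squared norm of $G$ by $|g|^2+\eta$ gives a smooth metric whose local weights are $\log(|g_{loc}|^2+\eta e^\psi)$, where $g_{loc}$ is the holomorphic function representing $g$. This metric is again semipositive.

Write $M=K_Z+D+P$, so that $P=\frac1mG+P_0$ with $P_0=A-K_Z-(1-\vartheta)D$. Fix a positively curved metric on $P_0$, take $\ell\geqslant1$ with $\Theta(P_0)\geqslant\ell^{-1}\Theta(\cO(D))$, and rescale so that $|s_D|\leqslant e^{-\ell}$. These choices do not involve $M,m,g$ or $\eta$. Since $|s_D|^{2-2\vartheta}(\log|s_D|)^2$ is bounded, Proposition \ref{ot} gives extensions $F_\eta$ with
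$$\int_Z\frac{|F_\eta|^2}{|s_D|^{2\vartheta}(|g|^2+\eta)^{1/m}}\leqslant C\int_D\frac{|f|^2}{(|g|^2+\eta)^{1/m}}\leqslant C\int_D\frac{|f|^2}{|g|^{2/m}}.$$
The $F_\eta$ stay bounded in $H^0(Z,M)$ as $\eta\to0$. By Fatou's lemma, any limit point satisfies the estimate.
\qed

\para{3.3} By the first term of a homogeneous polynomial we mean the term with lexicographically smallest exponent. Let $\theta$ denote a vector, of the appropriate length, with all entries equal to $1/(2d)$.

\begin{lemm}\label{forms}
Let $1\leqslant j\leqslant d$, $\alpha\in\bN^j$, and let $m$ be a positive multiple of $2d$. Let $P$ be a homogeneous polynomial in $j$ variables with first term $\lambda z^{m(\alpha+\theta)}$, $\lambda\neq0$. There is a homogeneous polynomial $f$ with first term $z^\alpha$ such that
$$\int_{|z|=1}\frac{|f|^2}{|P|^{2/m}}\leqslant C|\lambda|^{-2/m},$$
where $C$ depends only on $d$.
\end{lemm}

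\noindent{\bf Proof} For $j=1$ take $f=z^\alpha$. For $j\geqslant2$ write $z=(z_1,z')$, $\alpha=(\alpha_1,\alpha')$ and $P=z_1^{m\alpha_1+m/(2d)}g$. The first term of $g(0,z')$ is $\lambda z'^{\,m(\alpha'+\theta)}$. Let $f'$ be the polynomial associated to $g(0,z')$ by induction.

Apply Lemma \ref{extend}, with Fubini--Study metrics, to
$$Z=\bP^{j-1},\quad D=\{z_1=0\},\quad\vartheta=\tfrac1{2d},\quad A=\cO\big(-\tfrac j{2d}\big),\quad M=\cO(|\alpha'|).$$
The degree of $A-K_Z-(1-\vartheta)D$ is $(j-1)(1-\frac1{2d})>0$. The degree of $G$ is $m(|\alpha'|+\frac{j-1}{2d})=\deg g$. We obtain an extension $F$ of $f'$. The polynomial $f=z_1^{\alpha_1}F$ has first term $z^\alpha$, and $|f|^2|P|^{-2/m}=|F|^2|z_1^{m\vartheta}g|^{-2/m}$. This gives the estimate.
\qed

\begin{lemm}\label{lower}
There is a constant $C$ such that for all $n$, $i$ and $\alpha$ with $|\alpha|+1\leqslant\ep n$,
$$\log B_{n+a,i,\alpha}\geqslant n\,c_i\Big(\frac{\alpha+\theta}n\Big)-C.$$
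In particular $w_{n,k}(x)>0$ when $k$ is admissible for $n$.
\end{lemm}

\noindent{\bf Proof} Let $m$ be a multiple of $2d$, and let $\sigma\in S_{mn,i,m(\alpha+\theta)}$ satisfy $\sup|\sigma|_h\leqslant1$ and $\lambda=D_i^{m(\alpha+\theta)}\sigma\neq0$. Since $|\theta|=\frac12$, we have $\pi^*\sigma=s_E^{m(|\alpha|+1/2)}g$, where $g$ is a section of the ample line bundle
$$G=m\big(n\pi^*L-(|\alpha|+\tfrac12)E\big).$$
The restriction of $g$ to $E_i=\bP^{d-1}$ is the initial form $P$ of $\sigma$ at $x_i$, and the first term of $P$ is $\lambda z^{m(\alpha+\theta)}$. Let $f$ be the polynomial given by Lemma \ref{forms}. Regard it as a section of $M=(n+a)\pi^*L-|\alpha|E$ over $E_i$, and extend it by zero to the other components of $E$.

By (\ref{ample}), Lemma \ref{extend} applies with $Z=\widetilde X$, $D=E$, $\vartheta=\frac12$ and $A=a\pi^*L$. The integrand on $E_i$ involves only the fixed metric of $A+\frac12E$, so it is bounded by a fixed multiple of the integrand in Lemma \ref{forms}. If $F$ is the resulting extension, $s_E^{|\alpha|}F$ is the pull-back of a section $s\in H_{n+a}$, and
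$$\Vert s\Vert^2\leqslant\int_X\frac{|s|_h^2}{|\sigma|_h^{2/m}}\,dv\leqslant C|\lambda|^{-2/m}.$$
The section $s$ has initial form $f$ at $x_i$ and multiplicity greater than $|\alpha|$ at the other points. It is thus killed by all functionals preceding $D_i^\alpha$, and $D_i^\alpha s=1$. Hence $B_{n+a,i,\alpha}\geqslant C^{-1}|\lambda|^{2/m}$. Taking the supremum over $\sigma$ and $m$ gives the inequality. The last assertion follows from (\ref{product}).
\qed

\para{3.4} We can now sum the estimates.

\begin{lemm}\label{pointwise}
Let $0<t\leqslant\ep$. Along any sequence of integers $n\to\infty$ the following hold.\\
(a) If $k_n=O(n)$ and $\liminf k_n/n\geqslant t$, then $\limsup n^{-d-1}\log w_{n,k_n}(x)\leqslant u_t(x)$.\\
(b) If $k_n$ is admissible and $k_n/n\to t$, then $n^{-d-1}\log w_{n,k_n}(x)\to u_t(x)$.
\end{lemm}

\noindent{\bf Proof} (a) Let $K\subset\Delta_t$ be a compact polytope. In (\ref{product}), use the second estimate of (\ref{upper}) when $\alpha/n\in K$ and the first otherwise. There are $O(n^d)$ factors, so the upper limit is at most $\sum_i\int_Kc_i$. Let $K$ increase to $\Delta_t$.

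(b) By (a) we may assume $u_t(x)>-\infty$. Put $n'=n-a$. By Lemma \ref{lower} it suffices to prove, for each $i$, that
\begin{equation}\label{riemann}
\liminf\frac1{n'^d}\sum_{|\alpha|<k_n}c_i\Big(\frac{\alpha+\theta}{n'}\Big)\geqslant\int_{\Delta_t}c_i.
\end{equation}
Fix $t_0<t$. The terms with $|\alpha|<t_0n'$ form a Riemann sum of a bounded continuous function, and their contribution tends to $\int_{\Delta_{t_0}}c_i$.

For each remaining $\alpha$, consider the cube $Q_\alpha=\alpha/n'+(0,\frac1{dn'})^d$. Its center is $(\alpha+\theta)/n'$. These cubes are disjoint and lie in $\Delta_{k_n/n'}-\Delta_{t_0}$, and $k_n/n'\leqslant\ep$. By concavity, the value of $c_i$ at the center is at least its mean over $Q_\alpha$. As $c_i\leqslant0$, the remaining terms contribute at least
$$d^d\int_{\Delta_{k_n/n'}-\Delta_{t_0}}c_i\ \longrightarrow\ d^d\int_{\Delta_t-\Delta_{t_0}}c_i.$$
The last integral tends to zero as $t_0\to t$, because $c_i$ is integrable on $\Delta_t$. This proves (\ref{riemann}).
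\qed

\sect{4. Convergence of Bergman currents}

\para{4.1} The next lemma defines the sets $\cN_e$ of {\bf 1.2}.

\begin{lemm}\label{arith}
For each $e\geqslant0$ there is a set $\cN_e\subset\bC^e$ of measure zero, empty if $e=0$, with the following property. If $(X,L)$ is defined over a finite extension of $\bQ(\tau)$ with $\tau\in\bC^e-\cN_e$, then for every $r$ there are a chart $U$ and a point $x\in U\cap\Omega$ with $u_\ep(x)>-\infty$.
\end{lemm}

\noindent{\bf Proof} A change of chart multiplies $w_{n,k}(x)$ by a factor $e^{O(n^{d+1})}$ when $k=O(n)$, by (\ref{class}). By Lemma \ref{pointwise}(b), the finiteness of $u_\ep(x)$ is therefore independent of the chart.

Put in $\cN_e$ all $\tau$ with algebraically dependent coordinates, and let $\xi=(\xi_1,\dots,\xi_e)$ be indeterminates. Up to isomorphism there are only countably many finite extensions $K$ of $\bQ(\xi)$, and countably many smooth geometrically connected polarized varieties $(X_K,L_K)$ over them. So we may fix $K$, $X_K$, $L_K$ and $r$, and prove the assertion for almost every $\tau$ and every embedding $K\to\bC$ sending $\xi$ to $\tau$.

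\smallskip
{\it Step 1. Integral generators.} Choose $q\geqslant1$ and sections $g_0,\dots,g_d$ of $qL_K$ without common zero. They define a finite morphism onto $\bP^d$. Put $z_\nu=g_\nu/g_0$. The ring $\bigoplus_lH^0(X_K,lqL_K)$ is a finite module over $\bQ(\xi)[g_0,\dots,g_d]$. Choose homogeneous generators $G_j$, of degrees $l_j$, and put $f_j=G_j/g_0^{l_j}$. For $n=lq$ the space $H^0(X_K,nL_K)$ is spanned by products of a $G_j$ with a monomial in the $g_\nu$. In the frame $g_0^l$ these products take the form $z^\beta f_j$ with $|\beta|\leqslant l$.

After multiplying $G_j$ by a non-zero element of $\bZ[\xi]$, we may assume that $f_j$ is integral over $\bZ[\xi,z]$. Let $P_j$ be its minimal polynomial, and let $R\in\bZ[\xi,z]$ be the product of the discriminants of the $P_j$. Write $D^\alpha=\pd_z^\alpha/\alpha!$. We claim that
\begin{equation}\label{eis}
R^{2|\alpha|}D^\alpha(z^\beta f_j)\quad\mbox{is integral over }\bZ[\xi,z].
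\end{equation}
This is Eisenstein's classical argument. Put $\gamma=P_j'(f_j)$, and define a power series $\phi(y)$ by $f_j(z+\gamma^2y)=f_j+\gamma\phi(y)$. Substitute this in $P_j=0$ and divide by $\gamma^2$. The result expresses $\phi$ as a polynomial in $y$ and $\phi$ over $\bZ[\xi,z,f_j]$, each term of which is divisible by some $y_\nu$ or by $\phi^2$. By recursion the coefficients of $\phi$ lie in that ring, and hence so does $\gamma^{2|\alpha|}D^\alpha f_j$. Since $R/\gamma$ is integral, the Leibniz rule gives (\ref{eis}).

We also need to bound these elements. Let $(\xi,z)$ range over a bounded subset of $\bC^{e+d}$, away from $R=0$. The roots of $P_j$ are holomorphic and uniformly bounded on a polydisc about $z$ whose radius is a fixed small multiple of $|R(\xi,z)|$. By Cauchy's inequality every branch satisfies
\begin{equation}\label{branch}
|R^{2|\alpha|}D^\alpha(z^\beta f_j)|\leqslant C^{|\alpha|+|\beta|+1}.
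\end{equation}

\smallskip
{\it Step 2. The norm of a Wronskian.} For large $n$ divisible by $q$, let $k_n$ be the largest $k$ for which some $\rho_k$ sections of $nL_K$ have a non-zero Wronskian. This number is unchanged by extension of the base field. We have $k_n=O(n)$ since $\rho_{k_n}\leqslant N_n$. By Lemma \ref{lower}, $\liminf k_n/n\geqslant\ep$ for every embedding of $K$.

By multilinearity we may take the sections among the products in Step 1. Compute their Wronskian $W_n$ in the frame $g_0^l$ and the coordinates ${\bf z}=(z^{(1)},\dots,z^{(r)})$. It is a non-zero element of the function field $\mathcal K$ of $X_K^r$, which is a fixed finite extension of $\bQ(\xi,{\bf z})$.

Multiply the row $(i,\alpha)$ of the determinant by $R(\xi,z^{(i)})^{2|\alpha|}$ and call the result $\widetilde W_n$. By (\ref{eis}) it is integral over $\bZ[\xi,{\bf z}]$. Its norm to $\bQ(\xi,{\bf z})$ is therefore a non-zero polynomial $Q_n\in\bZ[\xi,{\bf z}]$. By (\ref{branch}), all branches of $\widetilde W_n$ are at most $\rho_{k_n}!\,C^{n\rho_{k_n}}\leqslant e^{C'n^{d+1}}$ in modulus on a given bounded set. Thus the plurisubharmonic functions $n^{-d-1}\log|Q_n|$ on $\bC^{e+rd}$ are locally uniformly bounded above.

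As $Q_n$ has a non-zero integer coefficient, the maximum of $|Q_n|$ on the unit torus is at least one. By Proposition \ref{compact}, a subsequence of $n^{-d-1}\log|Q_n|$ has a finite limit at almost every point $(\tau,{\bf z})$. We keep only this subsequence.

\smallskip
{\it Step 3. Conclusion.} By Fubini's theorem, for almost every $\tau$ the limit is finite for almost every ${\bf z}$. Fix such a $\tau$ and an embedding of $K$ over it. We can choose $x\in\Omega$ such that ${\bf z}$ is a coordinate system at $x$, the entries of $(\tau,{\bf z}(x))$ are algebraically independent, and the limit is finite at this point.

Then $Q_n(\tau,{\bf z}(x))$ is a product of $[\mathcal K:\bQ(\xi,{\bf z})]$ branches of $\widetilde W_n$, one of which is $\widetilde W_n(x)$. The other branches and the powers of $R$ are bounded by $e^{Cn^{d+1}}$. Hence $|W_n(x)|\geqslant e^{-C'n^{d+1}}$. The chosen sections have $L^2$ norms at most $C^n$, so Hadamard's inequality gives $|W_n(x)|^2\leqslant e^{Cn^{d+1}}w_{n,k_n}(x)$. Lemma \ref{pointwise}(a) now shows that $u_\ep(x)>-\infty$.
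\qed

\para{4.2 Proof of Theorem 1(a)} On a chart $U$ the functions $\varphi_n=n^{-d-1}\log w_{n,k_n}$ are plurisubharmonic. They are uniformly bounded above, by (\ref{sup}), (\ref{cauchy}) and (\ref{product}). By Lemma \ref{pointwise} they converge to $u_t$ at every point of $U\cap\Omega$.

Suppose that $u_t$ is finite at one such point. Then no subsequence of $\varphi_n$ tends to $-\infty$, and every $L^1_{loc}$ limit equals $u_t$ almost everywhere. By Proposition \ref{compact},
\begin{equation}\label{L1}
n^{-d-1}\log w_{n,k_n}\rightarrow u_t\quad\mbox{in }L^1_{loc}(U).
\end{equation}
For $t<\ep$ this applies to every chart. For $t=\ep$ it applies to one chart by Lemma \ref{arith}. Then $u_\ep$ is finite almost everywhere on that chart, so the argument applies to each chart meeting it, and by connectedness to all charts.

Therefore $n^{-d-1}T^B_{n,k_n}$ converges to a closed positive current $T_t$, given locally by $dd^cu_t$. Its class is read off from (\ref{class}). The definition of $u_t$ does not involve $dv$. Since $u_t(x)$ is monotone and continuous in $t$, dominated convergence shows that $u_t$ is continuous in $L^1_{loc}$, and hence $T_t$ is continuous.
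\qed

\para{4.3 Proof of Theorem 1(b)} Let $\zeta$ be the first coordinate of the point $x_1$, and put $\iota=(1,0,\dots,0)\in\bN^d$. Write $B_\alpha$ for $B_{n,1,\alpha}(x)$. We first show that if $x\in U\cap\Omega$ and $k+1$ is admissible, then
\begin{equation}\label{curv}
\pd_\zeta\pd_{\bar\zeta}\log w_{n,k}(x)\geqslant\sum_{|\alpha|=k,\ \alpha_1\geqslant1}\alpha_1^2\,\frac{B_\alpha}{B_{\alpha-\iota}}.
\end{equation}
Near $x$, the common kernels $\mathcal F(y)$ of the functionals of order less than $k$ form a holomorphic subbundle of the trivial bundle $H_n$. By the curvature formula for subbundles, the left side of (\ref{curv}) is the squared Hilbert--Schmidt norm of the map
$$\mathcal F(x)\to H_n/\mathcal F(x),\qquad s\mapsto s'=\pd_\zeta s_y|_{y=x},$$
where $s_y\in\mathcal F(y)$ is any holomorphic family with $s_x=s$.

The Gram--Schmidt process gives orthonormal vectors $s_\alpha\in\mathcal F(x)$, $|\alpha|=k$, such that $s_\alpha$ is killed by the functionals preceding $D_1^\alpha$ and $|D_1^\alpha s_\alpha|^2=B_\alpha$. Differentiating the equations of $\mathcal F(y)$ gives, for $|\beta|<k$,
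$$D_1^\beta s_\alpha'=-(\beta_1+1)D_1^{\beta+\iota}s_\alpha,\qquad D_i^\beta s_\alpha'=0\quad(i\neq1).$$
If $\alpha_1\geqslant1$, every element of $s_\alpha'+\mathcal F(x)$ is thus killed by the functionals preceding $D_1^{\alpha-\iota}$, and the value of $D_1^{\alpha-\iota}$ on it has squared modulus $\alpha_1^2B_\alpha$. Its squared norm is at least $\alpha_1^2B_\alpha/B_{\alpha-\iota}$. This proves (\ref{curv}).

Now let $t<t'\leqslant(t+\ep)/2$, and put $k_0=\lfloor tn\rfloor$ and $l=\lfloor t'n\rfloor-k_0$. Let $\Lambda(x)<\infty$ be the Lipschitz constant of $c_1(x,\cdot)$ on the compact set
$$\{v:v_\nu\geqslant t/(2d)\mbox{ for all }\nu,\ |v|\leqslant(t+\ep)/2\}.$$
It is a measurable function of $x$, since the $b_{n,i,\alpha}$ are upper semicontinuous. By (\ref{upper}) and Lemma \ref{lower}, $\frac1n\log B_\alpha-c_1(\alpha/n)\to0$ uniformly for $\alpha/n$ in this set.

Sum (\ref{curv}) over $k_0<k\leqslant k_0+l$. Keep only the terms $\alpha=\gamma+j\iota$, where $1\leqslant j\leqslant l$, $|\gamma|=k_0$ and all $\gamma_\nu\geqslant tn/(2d)$. The number of such $\gamma$ is at least a positive multiple of $n^{d-1}$. For each of them, the inequality between arithmetic and geometric means gives
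$$\frac1l\sum_{j=1}^l\frac{B_{\gamma+j\iota}}{B_{\gamma+(j-1)\iota}}\geqslant\Big(\frac{B_{\gamma+l\iota}}{B_\gamma}\Big)^{1/l}\geqslant e^{-\Lambda(x)-o(1)}.$$
Hence, with a constant $C_1>0$ depending only on $t$ and $d$,
$$\liminf_{n\to\infty}\frac1l\sum_{k=k_0+1}^{k_0+l}n^{-d-1}\pd_\zeta\pd_{\bar\zeta}\log w_{n,k}(x)\geqslant C_1e^{-\Lambda(x)}.$$

The positive measure $\pd_\zeta\pd_{\bar\zeta}\log w_{n,k}$ dominates its restriction to the set where $w_{n,k}>0$. The convergence (\ref{L1}) is uniform for $k/n\in[t,t']$, since it holds along every sequence and the limit is continuous in the parameter. For a test function $\chi\geqslant0$ on $U$, Fatou's lemma therefore gives
$$\frac1{t'-t}\int_t^{t'}\langle\pd_\zeta\pd_{\bar\zeta}u_s,\chi\rangle\,ds\geqslant C_1\int_U\chi e^{-\Lambda}.$$
Letting $t'\to t$, we find $\langle\pd_\zeta\pd_{\bar\zeta}u_t,\chi\rangle>0$ whenever $\chi\not\equiv0$. So $T_t$ vanishes on no non-empty open set.
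\qed

\sect{5. Weierstrass divisors on projective manifolds}

\para{5.1 Proof of Theorem 2} Write $N=N_n$, $\rho=\rho_{k_n}$ and $w=w_{n,k_n}$. For $x\in U\cap\Omega$, let $\mathcal F(x)\subset H_n$ be the space of sections with multiplicity at least $k_n$ at each $x_i$. It has codimension $\rho$ by Lemma \ref{lower}. The ratio $|W_V(x)|^2/w(x)$ is the squared modulus of the determinant of the orthogonal projection $V\to\mathcal F(x)^\perp$. By unitary invariance, its law does not depend on $x$.

Realize $V$ as the column span of an $N\times\rho$ matrix $G$ of independent standard complex Gaussians. The ratio then has the law of $|\det G_0|^2/\det(G^*G)$, where $G_0$ is the top square block of $G$. By the Gram--Schmidt process, the numerator and the denominator are each a product of $\rho$ Gamma variables with shape parameters between $1$ and $N$. The logarithm of such a variable has $L^2$ norm $O(\log N)$. By Minkowski's inequality the random variable
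$$Z_n=n^{-d-1}\int_U\big|\log|W_{V_n}|^2-\log w\big|$$
has $L^2$ norm $O(n^{-d-1}N\log N)=O(n^{-1}\log n)$.

Hence $\sum Z_n^2$ has finite expectation, and $Z_n\to0$ almost surely. By (\ref{L1}), $n^{-d-1}\log|W_{V_n}|^2\to u_t$ in $L^1_{loc}$ on each of the finitely many charts. Applying $dd^c$ gives the convergence of the currents. The last assertion follows from Theorem \ref{bergman}(b).
\qed

\para{5.2} For base points we use the following estimate. The device of applying Proposition \ref{skoda} in one variable at a time is familiar from Berman's work on determinantal point processes, cf. \cite{ber}.

\begin{lemm}\label{det}
There are $\kappa,C>0$ such that for all $n$ and all orthonormal $s_1,\dots,s_m\in H_n$, the function $\Psi(p_1,\dots,p_m)=\log|\det(s_l(p_j))|_h^2$ satisfies
$$\int_{X^m}e^{\kappa|\Psi|/n}\,dv^m\leqslant2C^m.$$
\end{lemm}

\noindent{\bf Proof} Choose a K\"ahler form $\omega\geqslant c_1(L,h)$ and let $\kappa$ be as in Proposition \ref{skoda}. The function $\Psi/n$ is $\omega$-plurisubharmonic, or identically $-\infty$, in each variable. Since $e^\Psi$ is continuous, the same holds for its supremum over any set of the other variables. Integrating in $p_1,\dots,p_m$ successively, we obtain
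$$\int_{X^m}e^{-\kappa\Psi/n}dv^m\leqslant C^me^{-\kappa\sup\Psi/n}.$$
Here $\sup\Psi\geqslant0$, because $\int e^\Psi dv^m=m!$. In the other direction, (\ref{sup}) gives $\sum_l|s_l|_h^2\leqslant Cn^{2d}$. By Hadamard's inequality $\Psi\leqslant m\log(Cn^{2d})\leqslant C'mn$. The two bounds prove the lemma.
\qed

\para{5.3 Proof of Theorem 3} We have $N_n\sim L^dn^d/d!$ and $\rho_{k_n}\sim r\ep^dn^d/d!$. Since $\ep$ is maximal,
$$m=m_n=o(n^d).$$
For $p=(p_1,\dots,p_m)$, consider the functionals $D_i^\alpha$ with $|\alpha|<k_n$, together with the evaluations at $p_1,\dots,p_m$ in unit frames. Let $\Phi(x,p)$ be the determinant of these $N_n$ functionals in an orthonormal basis of $H_n$. If $\Phi(\cdot,p)\not\equiv0$, the evaluations are independent, so $\dim V_n=\rho_{k_n}$ and $\Phi(\cdot,p)$ is a non-zero constant multiple of $W_{V_n}$.

For $x\in U\cap\Omega$ the space $\mathcal F(x)$ of {\bf 5.1} has dimension $m$. In an orthonormal basis adapted to $\mathcal F(x)^\perp\oplus\mathcal F(x)$ the matrix is block triangular. Therefore
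$$\log|\Phi(x,p)|^2=\log w_{n,k_n}(x)+\Psi_x(p),$$
where $\Psi_x$ is the function of Lemma \ref{det} for an orthonormal basis of $\mathcal F(x)$.

Let $I_n(p)$ be the mean of $|\Psi_x(p)|$ over $x\in U$. By Jensen's inequality and Lemma \ref{det}, the expectation of $e^{\kappa I_n/n}$ is at most $2C^m$. In particular $I_n$ is finite and $\Phi(\cdot,p)\not\equiv0$ almost surely. For each $\eta>0$,
$${\rm Prob}\,(I_n\geqslant\eta n^{d+1})\leqslant2C^me^{-\kappa\eta n^d},$$
which is summable in $n$ because $m=o(n^d)$. By the Borel--Cantelli lemma and (\ref{L1}), almost surely $n^{-d-1}\log|\Phi(\cdot,p)|^2\to u_\ep$ in $L^1_{loc}$ on every chart. Thus $n^{-d-1}T^W_{V_n}\to T_\ep$.

The spaces $V_n$ do not depend on $h$, so neither does their limit current $T_\ep$. It does not depend on $dv$ by Theorem \ref{bergman}(a).
\qed

\para{5.4 Proof of Corollary 1} In (a) and (c) the pair $(X,L)$ is arithmetically general with $e=0$. In (b) we take for $\tau$ the vector of coefficients of the equation of $X$, which lies outside $\cN_e$ for almost every equation. It remains to quote the maximality of $\ep$.

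Steffens \cite{st} proved that if $L$ is an ample generator of the N\'eron--Severi group of a surface, the Seshadri constant at a very general point is at least $\lfloor\sqrt{L^2}\rfloor$. This gives (a).

Cao \cite{cao} proved that $\cO(1)$ on a very general surface of degree $\delta\geqslant4$ in $\bP^3$ has maximal Seshadri constant at any number of very general points. This gives (b). The class of $T$ follows from Theorem \ref{bergman} with $t=\sqrt\delta$ and $K_X=(\delta-4)L$.

For every polarized complex projective manifold, the Seshadri constant at $r$ very general points equals $(L^d/r)^{1/d}$ once $r$ is large. This is clear for $d=1$, and is proved in \cite{oa1} for $d=2$ and in \cite{oa2} for $d\geqslant3$. This gives (c).
\qed

\end{document}
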